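\documentclass{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\dom}{\mathrm{dom}\,}
\newcommand{\eps}{\varepsilon}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}

\begin{document}

\title{On the universality of the Lindblad form\\ for quantum dynamical semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every trace-preserving quantum dynamical semigroup, standard or not, has a generator of Lindblad form, provided that the Hamiltonian and dissipative parts are added by a limiting procedure. One fixed closed jump operator $L$ with $L^2=0$ suffices, and the Hamiltonian is positive with discrete spectrum. The Trotter product formula and a wide class of spectral cutoffs, removed in any order, all converge to the given semigroup. In Section \ref{s3} we approximate an arbitrary semigroup by Hamiltonian perturbations of the fixed dissipator. In Section \ref{s4} the approximations are assembled into a single Hamiltonian. In Section \ref{s5} we show that no jump operator with $\dom L\subseteq\dom L^*$ is universal in this sense.
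\end{abstract}

\section{Introduction. Generalized sums}\label{s1}

Throughout, $\cH$ is an infinite-dimensional separable Hilbert space and $\fT(\cH)$ is the trace class, with norm $\|\cdot\|_1$. By a \textit{dynamical semigroup} we mean a strongly continuous semigroup $S_t=e^{t\cK}$ of completely positive contractions of $\fT(\cH)$. It is \textit{conservative} if it preserves the trace. A bounded generator of a conservative semigroup is a sum, possibly infinite, of expressions
\begin{equation}\label{G}
\cG(H,L)[\omega]=-i[H,\omega]+L\omega L^*-\tfrac12\{L^*L,\omega\}
\end{equation}
with bounded $H=H^*$ and $L$, see \cite{gks,lin}. Davies \cite{dav1} allowed unbounded coefficients. He associated a minimal semigroup with any $m$-accretive operator $K$, playing the role of $iH+\frac12\sum_jL_j^*L_j$, and any operators $L_j$ on $\dom K$ such that $\sum_j\|L_j\psi\|^2\le2\,\mathrm{Re}\,\langle\psi|K\psi\rangle$. Semigroups obtained in this way are called \textit{standard}.

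How universal is this form? The known representation theorems for unbounded generators rest on additional hypotheses: on the evolution of a pure state \cite{dav2}, on the existence of a core of matrix units \cite{ab}, on the domain algebra \cite{az}, or on symmetry \cite{vw}. Holevo \cite{hol2,hol3} constructed a nonstandard semigroup by a singular perturbation of a quantum diffusion, and further examples are given in \cite{shw}. The $E_0$-semigroups of types II and III \cite{pow1,pow2,arv} show how large the general class is. Alazzawi and Baumgartner \cite{ab} ask for a form that covers nonstandard generators, and the characterization of all dynamical semigroups is posed as the open systems counterpart of Stone's theorem in the first Problem of \cite{shw}.

In the standard construction, (\ref{G}) has to make sense on a dense set of vectors. We drop this requirement and follow Chernoff \cite{ch1,ch2}, who defined the sum of two generators through the Trotter product formula, regardless of their domains. We shall require in addition that spectral cutoffs give the same result.

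For a self-adjoint $H\ge0$, let $\cA_H$ be the generator of $\omega\mapsto e^{-iHt}\omega e^{iHt}$. For a closed densely defined $L$ with polar decomposition $L=U_L|L|$, let $\cD_L$ be the generator of the standard semigroup with the single jump operator $L$ and $K=\frac12L^*L$. Call $f:[0,\infty)\to[0,\infty)$ a \textit{cutoff function} if $f(0)=0$ and $|f(x)-f(y)|\le|x-y|$. For $0<\eps\le1$ let $\Sigma_\eps$ be the set of triples $r=(f_1,f_2,\tau)$, consisting of two cutoff functions and a time step, such that
\begin{equation}\label{reg}
|f_j(x)-x|\le\eps x^2,\qquad 0\le\tau\le\eps,\qquad \min\{\sup f_1,\ \sup f_2,\ 1/\tau\}\le\eps^{-2}.
\end{equation}
The last condition says that at least one of the three regularizations is really present. Put $L_r=U_Lf_2(L^*L)^{1/2}$. If $\tau=0$, then one of $f_1(H)$, $L_r$ is bounded, and we define
\begin{equation*}
\cK_r(H)=\cD_{L_r}+\cA_{f_1(H)},\qquad S_t^r=\exp\big(t\cK_r(H)\big).
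\end{equation*}
If $\tau>0$, we define
\begin{equation*}
F_r=\exp(\tau\cD_{L_r})\exp(\tau\cA_{f_1(H)}),\qquad \cK_r(H)=\tau^{-1}(F_r-\Id),\qquad S_t^r=F_r^{\lfloor t/\tau\rfloor}.
\end{equation*}
A family of maps $S_t$ is called the \textit{generalized sum} for the pair $(H,L)$ if
\begin{equation}\label{sum}
\lim_{\eps\to0}\ \sup_{r\in\Sigma_\eps}\ \sup_{t\le t_0}\|S_t^r[\omega]-S_t[\omega]\|_1=0,\qquad\omega\in\fT(\cH),\quad t_0<\infty .
\end{equation}
The choice $f_1(x)=f_2(x)=x$ gives the Trotter formula
\begin{equation}\label{trot}
S_t[\omega]=\lim_{n\to\infty}\big(e^{(t/n)\cD_L}\,e^{(t/n)\cA_H}\big)^n[\omega].
\end{equation}
One may also take $f_j(x)=\min\{x,1/\alpha_j\}$ or $f_j(x)=x/(1+\alpha_jx)$, and let $\alpha_1,\alpha_2,\tau\ge0$, not all zero, tend to zero at arbitrary relative rates. The definition is consistent with the standard one (Proposition \ref{p6}).

We now fix the jump operator. Let $\{e_n,g_n;\ n\ge1\}$ be an orthonormal basis of $\cH$, and let $L$ be the closure of the operator
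\begin{equation}\label{L}
Le_n=\lambda_ng_n,\qquad Lg_n=0,\qquad\text{where }\lambda_n\ge0,\quad\sup_n\lambda_n=\infty .
\end{equation}
For instance, $L=a^*a\otimes\sigma_-$ describes a two-level atom whose decay rate depends on the excitation number of an oscillator. The semigroup $e^{t\cD_L}$ is conservative and makes at most one jump.

\begin{theorem}\label{t1}
Let $L$ be given by (\ref{L}). A family $S_t$, $t\ge0$, of maps of $\fT(\cH)$ is a conservative dynamical semigroup if and only if it is the generalized sum for $(H,L)$ with some self-adjoint $H\ge0$. The operator $H$ can be chosen so that $\Tr e^{-\beta H}<\infty$ for all $\beta>0$.
\end{theorem}

Thus the nonstandard semigroup of \cite{hol3}, and the predual of any $E_0$-semigroup, is a Trotter product (\ref{trot}) of a unitary evolution and one elementary standard semigroup. The same holds for $S_t=\Id$, so a time-independent Hamiltonian can cancel the noise $\cD_L$ exactly. Nonconservative semigroups are compressions of generalized sums (Section \ref{s5}). The theorem is a representation theorem in the spirit of Menshov's theorem on trigonometric series. The Hamiltonian is not unique, and we give no criterion for deciding whether a given $H$ has a generalized sum with $L$.

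The proof has two parts. First we find a continuous path of Hamiltonians along which the Lindblad generator with jump operator $L$ tends to the given generator. Here we use Yosida approximation and adiabatic elimination \cite{bhs}. Strongly damped auxiliary levels are known to produce arbitrary finite-dimensional Lindblad generators \cite{vwc,zmc}. The additional difficulty in our case is that the noise $L$ already acts on the system and must be removed. Then we break the path into small rank one steps and hide each step at a very high energy, so that the Hamiltonians converge. That a rank one perturbation can disappear in the strong resolvent limit is familiar from the theory of singular perturbations \cite{ak}.

\section{Convergence of generators}\label{s2}

In Sections \ref{s2}--\ref{s4} the operator $L$ is given by (\ref{L}). A \textit{generator} is the generator of a conservative dynamical semigroup, possibly over a finite-dimensional space, and a \textit{channel} is a completely positive trace-preserving map. The resolvent $\cR(\cK)=(\Id-\cK)^{-1}$ is a channel. We shall repeatedly use the relations
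\begin{equation}\label{res}
\cR(\cK)[\rho]-\omega=\cR(\cK)\big[\rho-\omega+\cK[\omega]\big],\qquad
\|\cR(\cK)[\rho]-\omega\|_1\le\|\rho-\omega+\cK[\omega]\|_1,
\end{equation}
valid for $\omega\in\dom\cK$. If $\omega=\cR(\cK')[\rho]$, then $\rho-\omega+\cK[\omega]=(\cK-\cK')[\omega]$.

Let $\cH_m$ be the span of $e_n,g_n$ with $n\le m$, and let $P_m$ be the projection onto it. These subspaces reduce $L$. Define
\begin{equation*}
d_m(\cK,\cK')=\max_\rho\|\cR(\cK)[\rho]-\cR(\cK')[\rho]\|_1,\qquad d(\cK,\cK')=\sup_m\frac{d_m(\cK,\cK')}{m},
\end{equation*}
where $\rho$ runs over the density operators supported by $\cH_m$. The quantity $d_m$ also makes sense for generators over finite-dimensional spaces containing $\cH_m$. For every $m$ we have
\begin{equation}\label{tail}
d(\cK,\cK')\le\max\{d_m(\cK,\cK'),\,2/m\}\le2 .
\end{equation}
Convergence in the metric $d$ is strong convergence of the resolvents. By the Trotter--Kato theorem and its discrete time version \cite[Ch.~1, Theorems 6.1 and 6.5]{ek}, relation (\ref{sum}) holds for $S_t=e^{t\cK}$ if and only if
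\begin{equation}\label{goal}
\lim_{\eps\to0}\ \sup_{r\in\Sigma_\eps}d(\cK_r(H),\cK)=0 .
\end{equation}

Let $N$ be the self-adjoint operator with $Ne_n=ne_n$, $Ng_n=ng_n$. Call a Hamiltonian $H$ \textit{$m$-local} if it is the direct sum of a Hermitian operator in $\cH_m$ and the restriction of $N$ to $\cH_m^\perp$. It is then $n$-local for all $n\ge m$, and we call it \textit{local}. The semigroups generated by (\ref{G}) on the spaces $\fT(\cH_n)$, $n\ge m$, are consistent and extend to a conservative dynamical semigroup. We denote its generator by $\cK(H)$. By (\ref{res}),
\begin{equation}\label{lip}
d(\cK(H),\cK(H'))\le2\|H-H'\|
\end{equation}
for local $H,H'$. Operators in $\cH_m$ are extended by zero whenever they are added to a Hamiltonian.

The first lemma says that regularizations of bounded accuracy depend continuously on the Hamiltonian.

\begin{lemma}\label{l2}
Let $H_n\ge0$ converge to a self-adjoint $H$ in the strong resolvent sense, and let $\delta>0$. Then $d(\cK_r(H_n),\cK_r(H))\to0$ uniformly in $r\in\Sigma_\eps$, $\delta\le\eps\le1$.
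\end{lemma}

\textit{Proof.} Take any sequence $r_n=(f_{1,n},f_{2,n},\tau_n)$ of such triples. It suffices to find a subsequence along which $\cK_{r_n}(H_n)$ and $\cK_{r_n}(H)$ have a common limit. By the Arzel\`a--Ascoli theorem we can assume that $f_{j,n}\to f_j$ locally uniformly and $\tau_n\to\tau$. If $\tau=0$, we can also assume that $f_{j,n}\le\delta^{-2}$ for one value of $j$ and all $n$. Put $r=(f_1,f_2,\tau)$.

The unitaries $\exp(-itf_{1,n}(H_n))$ converge strongly to $\exp(-itf_1(H))$, and $\cD_{L_{r_n}}\to\cD_{L_r}$ on each $\fT(\cH_m)$. Hence both the Hamiltonian and the dissipative semigroups converge strongly, uniformly on bounded time intervals. If $\tau>0$, it follows that the uniformly bounded operators $\cK_{r_n}(H_n)$ converge strongly to $\cK_r(H)$.

Let $\tau=0$. One of the two sequences of generators, say $\cY_n$, is uniformly bounded and converges strongly to its limit $\cY$. Denote the other one by $\cX_n$ and its limit by $\cX$. For $\omega\in\dom\cX$ put $\omega_n=\cR(\cX_n)[\omega-\cX[\omega]]$, so that $\omega_n\to\omega$ and $\cX_n[\omega_n]\to\cX[\omega]$. Then
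\begin{equation*}
\tau_n^{-1}(e^{\tau_n\cX_n}-\Id)[\omega_n]=\int_0^1e^{s\tau_n\cX_n}\cX_n[\omega_n]\,ds\to\cX[\omega],
\end{equation*}
and consequently both
\begin{equation*}
\tau_n^{-1}(e^{\tau_n\cY_n}e^{\tau_n\cX_n}-\Id)[\omega_n]\quad\text{and}\quad\tau_n^{-1}(e^{\tau_n\cX_n}e^{\tau_n\cY_n}-\Id)\big[e^{-\tau_n\cY_n}[\omega_n]\big]
\end{equation*}
tend to $(\cX+\cY)[\omega]$. For $\tau_n=0$ these expressions are to be read as $(\cX_n+\cY_n)[\omega_n]$. By (\ref{res}), $\cK_{r_n}(H_n)\to\cX+\cY$ in the metric $d$. The same arguments apply to the constant sequence $H$ and give the same limits. $\square$

\section{Approximation by Hamiltonian perturbations}\label{s3}

The aim of this section is the following statement. Its proof is given in Subsection \ref{s32}.

\begin{proposition}\label{p3}
Let $\cK$ be a generator. For every $\eta>0$ there is $\delta>0$ with the following property. If $H$ is local, $d(\cK(H),\cK)<\delta$ and $\delta'>0$, then for some $n$ there is a continuous path $H(u)$, $0\le u\le1$, of $n$-local Hamiltonians such that
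\begin{equation*}
H(0)=H,\qquad d(\cK(H(u)),\cK)<\eta\ \text{ for all }u,\qquad d(\cK(H(1)),\cK)<\delta' .
\end{equation*}
If $\eta>2$, one can take $\delta=3$, so that there is no restriction on the local Hamiltonian $H$.
\end{proposition}

\subsection{Cancellation of the jumps}

A Hamiltonian can make any subspace invariant for the evolution between jumps (cf.\ \cite{tv}). Precisely, let $V$ be an isometry between finite-dimensional spaces, $G$ a Hermitian operator in the first space, and $L'$ an operator in the second. Put
\begin{equation}\label{inv0}
G'=VGV^*+\tfrac i2[L'^*L',VV^*].
\end{equation}
Then $(iG'+\frac12L'^*L')V=V(iG+\frac12(L'V)^*L'V)$, whence
\begin{equation}\label{inv}
\cG(G',L')[V\sigma V^*]=L'V\sigma(L'V)^*-V\Big(i[G,\sigma]+\tfrac12\{(L'V)^*L'V,\sigma\}\Big)V^* .
\end{equation}
This remains true if we add to $G'$ a Hermitian operator vanishing on the range of $V$.

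\begin{lemma}\label{l4}
Let $H$ be $m$-local. Let $\cM_u$, $0\le u\le1$, be a continuous path of generators on $\fT(\cH_m)$ such that $\cM_0$ is the restriction of $\cK(H)$, and put $\cM_u=\cM_0$ for $u<0$. Then for every $\eta>0$ there are $n$ and a continuous path $H(u)$, $-3\le u\le1$, of $n$-local Hamiltonians such that $H(-3)=H$ and $d_m(\cK(H(u)),\cM_u)\le\eta$ for all $u$.
\end{lemma}

The idea is to let the system make idle jumps, with a large amplitude $M$, into an auxiliary level from which it returns at once with its state intact. A tilt of this level by an angle of order $1/M$ changes the amplitude of the original jump by a quantity of order one.

\medskip
\textit{Proof.} Approximating the path uniformly, we can assume that it is polygonal. Write each vertex in Lindblad form, using the coefficients $H,L$ for $\cM_0$, and note that $\cG(0,\sqrt t\,B)=t\,\cG(0,B)$. We obtain operators $G_u=G_u^*$, $L_u$, $B_{1,u},\dots,B_{k,u}$ in $\cH_m$, continuous in $u$, such that
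\begin{equation*}
\cM_u=\cG(G_u,L_u)+\sum_{j=1}^k\cG(0,B_{j,u}),
\end{equation*}
and such that $G_u=H$, $L_u=L$, $B_{j,u}=0$ on $\cH_m$ for $u\le0$.

\textit{Step 1. An auxiliary system.} Consider the space $\mathcal E=\cH_m\otimes\mathbb C^{k+3}$, the second factor having the basis $\ket0,\dots,\ket{k+2}$. Identify $\cH_m$ with $\cH_m\otimes\ket0$, and let $P$ be the projection onto it. We construct continuous families $\hat H_u=\hat H_u^*$ and $\hat L_u$, $-2\le u\le1$, in $\mathcal E$ such that
\begin{equation}\label{aux}
P\hat L_u=LP,\qquad d_m\big(\cG(\hat H_u,\hat L_u),\cM_u\big)\le\eta/2,
\end{equation}
and such that $\hat H_{-2},\hat L_{-2}$ commute with $P$ and coincide with $H,L$ on $\cH_m$.

Let $M,\kappa>1$ be large numbers. Let $s$ grow linearly from $0$ to $1/M$ as $u$ runs through $[-2,-1]$, and stay constant afterwards. Let $\mu$ vanish for $u\le-1$, grow linearly to $M$ on $[-1,0]$, and stay constant afterwards. Put $c=\sqrt{1-s^2}$ and $\Delta=LP_m-L_u$, regarded as an operator in $\cH_m$, and define
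\begin{align*}
\ell&=s\kb01+c\kb21,\qquad h=\sum_{j=1}^{k+1}\big(\kb j{j+1}+\kb{j+1}j\big),\\
\Lambda^0&=L_u\otimes\kb00+\mu I\otimes\kb10+\sum_{j=1}^kB_{j,u}\otimes\kb{j+2}0 .
\end{align*}
Let $W_1$ be the rotation $\ket0\mapsto c\ket0+s\ket2$, $\ket2\mapsto c\ket2-s\ket0$ of the second factor, fixing the other basis vectors, and put
\begin{align*}
W&=\exp\Big(M^{-1}\big(\Delta\otimes\kb01-\Delta^*\otimes\kb10\big)\Big)\,W_1,\\
\hat L_u&=LP+(I-P)W(\Lambda^0+\kappa I\otimes\ell)W^* .
\end{align*}
Clearly $P\hat L_u=LP$ and $W=I+O(1/M)$. Since $W(I\otimes\ell)=I\otimes\kb21$, we have
\begin{equation*}
\tilde L:=W^*\hat L_uW=\Lambda+\kappa I\otimes\ell,\qquad\Lambda=\Lambda^0+W^*(LPW-PW\Lambda^0),
\end{equation*}
and $\Lambda$ does not depend on $\kappa$. The blocks of $W$ satisfy $W_{00}=cI+O(M^{-2})$, $W_{01}=\Delta/M+O(M^{-3})$ and $W_{0j}=0$ for $j\ge3$. On $\cH_m$,
\begin{equation*}
LPW-PW\Lambda^0=LW_{00}-W_{00}L_u-\mu W_{01}.
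\end{equation*}
For $u\le0$ this is zero, because then $\Delta=0$, $W_{00}=cI$ and $W_{01}=0$. For $u\ge0$ it equals $(c-1)\Delta+O(M^{-2})=O(M^{-2})$. Thus, uniformly in $u$,
\begin{equation}\label{lam}
(\Lambda-\Lambda^0)P=O(M^{-2}),\qquad\Lambda^0=O(M).
\end{equation}

Now put
\begin{equation*}
\tilde H=G_u\otimes\kb00+\tfrac i2[\tilde L^*\tilde L,P]+\kappa^2I\otimes h,\qquad\hat H_u=W\tilde HW^*,\qquad\tilde\cG=\cG(\tilde H,\tilde L).
\end{equation*}
For $u=-2$ we have $W=I$ and $\tilde L=L\otimes\kb00+\kappa I\otimes\kb21$, so the conditions at this point are satisfied. Since $\ell\ket0=h\ket0=0$, formula (\ref{inv}) gives
\begin{equation*}
\tilde\cG[\sigma]=\Lambda\sigma\Lambda^*-i[G_u,\sigma]-\tfrac12\{P\Lambda^*\Lambda P,\sigma\},\qquad\sigma\in\fT(\cH_m).
\end{equation*}
The right-hand side does not depend on $\kappa$. Write it as $\cM'[\sigma]+\mathcal N[\sigma]$, where $\cM'[\sigma]\in\fT(\cH_m)$ is its partial trace over the second factor. Then $\mathcal N[\sigma]$ has zero partial trace. If $\Lambda$ is replaced by $\Lambda^0$, the terms with $\mu^2$ cancel in the partial trace, and what remains is $\cM_u[\sigma]$. Hence $\cM'=\cM_u+O(1/M)$ by (\ref{lam}).

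We claim that for fixed $M$, uniformly in $u$,
\begin{equation}\label{fast}
\cR(\tilde\cG)\,\mathcal N=O(1/\kappa).
\end{equation}
For $u\le-1$ we have $\Lambda P=L\otimes\kb00$, so $\mathcal N=0$. For $u\ge-1$ we have $s=1/M$, and $\kb00$ is the only stationary state of $\cG(h,\ell)$. Indeed, if $\chi$ is a stationary state, then
\begin{equation*}
0=\langle0|\cG(h,\ell)[\chi]|0\rangle=s^2\langle1|\chi|1\rangle .
\end{equation*}
Hence $\chi\ket1=0$, and therefore $[h,\chi]=0$. As $\ket1$ is cyclic for $h$ in the span of $\ket1,\dots,\ket{k+2}$, we get $\chi=\kb00$. The kernel of a finite-dimensional generator is spanned by stationary states, so the range of $\cG(h,\ell)$ consists of all traceless matrices. Consequently $\mathcal N[\sigma]=(\Id\otimes\cG(h,\ell))[y]$, where $\|y\|_1\le C_M\|\sigma\|_1$ with $C_M$ independent of $u$ and $\kappa$. Next, $\ell^*\ell=\kb11$, so $[\tilde L^*\tilde L,P]=O(\kappa)$ and
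\begin{equation*}
\kappa^{-2}\tilde\cG=\Id\otimes\cG(h,\ell)+O(1/\kappa).
\end{equation*}
Since $\cR(\tilde\cG)\tilde\cG=\cR(\tilde\cG)-\Id$ has norm at most $2$, we obtain (\ref{fast}).

By (\ref{res}) and (\ref{fast}), $\limsup_{\kappa\to\infty}\sup_ud_m(\tilde\cG,\cM_u)=O(1/M)$. The generator $\cG(\hat H_u,\hat L_u)$ is obtained from $\tilde\cG$ by conjugation with $W=I+O(1/M)$. Choosing first $M$ and then $\kappa$, we get (\ref{aux}).

\textit{Step 2. Embedding into $\cH$.} Let $p=\dim(\mathcal E\ominus\cH_m)$. For large $\lambda$ choose indices $m<n_1<\dots<n_p=n$ with $\lambda_{n_i}\ge\lambda$, and identify $\mathcal E\ominus\cH_m$ with the span of the vectors $g_{n_i}$. Define $Y$ on this span by $Yg_{n_i}=e_{n_i}/\lambda_{n_i}$, and define maps from $\mathcal E$ to $\cH_n$ by
\begin{equation*}
V^0=I+Y(I-P)\hat L_u,\qquad V=V^0\big((V^0)^*V^0\big)^{-1/2}.
\end{equation*}
By the first relation in (\ref{aux}), $LV^0=LP+(I-P)\hat L_u=\hat L_u$. Since $\|Y\|\le1/\lambda$, the isometry $V$ satisfies $V=I+O(1/\lambda)$ and $LV-V\hat L_u=O(1/\lambda)$, uniformly in $u$.

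For $-2\le u\le1$ let $H(u)$ be the $n$-local Hamiltonian given in $\cH_n$ by (\ref{inv0}), with $G=\hat H_u$ and $L'=L$. By (\ref{inv}),
\begin{equation*}
\big\|\cK(H(u))[V\sigma V^*]-V\cG(\hat H_u,\hat L_u)[\sigma]V^*\big\|_1=O(1/\lambda)\|\sigma\|_1,\qquad\sigma\in\fT(\mathcal E).
\end{equation*}
For large $\lambda$, relations (\ref{res}) and (\ref{aux}) now give $d_m(\cK(H(u)),\cM_u)\le\eta$.

For $u=-2$ the map $V$ is the identity on $\cH_m$ and sends $\mathcal E\ominus\cH_m$ into $\cH_m^\perp$. Hence $H(-2)$ is reduced by $\cH_m$ and coincides there with $H$. For $-3\le u\le-2$ let $H(u)$ interpolate linearly between $H$ and $H(-2)$. On this segment the restriction of $\cK(H(u))$ to $\fT(\cH_m)$ is $\cM_0$. $\square$

\subsection{Paths of bounded generators}\label{s32}

For a generator $\cK'$ and $\nu>0$, consider the channel $\Phi_\nu(\cK')=\nu(\nu\Id-\cK')^{-1}$ and the Yosida approximation $\cK'_\nu=\nu(\Phi_\nu(\cK')-\Id)$. Let $\rho$ be a density operator, $\omega=\cR(\cK')[\rho]$ and $\omega'=\omega-\nu^{-1}\cK'[\omega]$. Then $\cK'_\nu[\omega']=\cK'[\omega]$ and $\|\omega'-\omega\|_1\le2/\nu$, so (\ref{res}) gives
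\begin{equation}\label{yos}
d(\cK'_\nu,\cK')\le4/\nu .
\end{equation}
We also use the channels $\Pi_m[\omega]=P_m\omega P_m+\kb{g_1}{g_1}\,\Tr(I-P_m)\omega$. They map $\fT(\cH)$ onto $\fT(\cH_m)$ and converge strongly to $\Id$.

\medskip
\textit{Proof of Proposition \ref{p3}.} Put $\nu_0=16/\eta$ and consider the generators
\begin{equation}\label{seg}
\nu_0\Big(\Pi_m\big((1-t)\Phi_{\nu_0}(\cK')+t\Phi_{\nu_0}(\cK)\big)-\Id\Big),\qquad0\le t\le1 .
\end{equation}
As $m\to\infty$ and $d(\cK',\cK)\to0$, they converge strongly to $\cK_{\nu_0}$, uniformly in $t$. By (\ref{yos}) there are $m_0$ and $\delta\le\eta/4$ such that they lie within distance $\eta/2$ of $\cK$ whenever $m\ge m_0$ and $d(\cK',\cK)<\delta$.

Let $H$ and $\delta'$ be as in the statement, where we can assume $\delta'\le\eta$. Put $\cK'=\cK(H)$ and $\nu_1=16/\delta'\ge\nu_0$. Choose $m\ge m_0$ so large that $H$ is $m$-local, $2/m<\delta'/2$, and each of the generators
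\begin{equation}\label{last}
\nu\big(\Pi_m\Phi_\nu(\cK)-\Id\big),\qquad\nu_0\le\nu\le\nu_1,
\end{equation}
lies within distance $\delta'/4$ of the corresponding $\cK_\nu$. This is possible because $\Phi_\nu(\cK)$ is norm continuous in $\nu$.

Now run successively through three families: the generators $\cK'_\nu$ with $\nu$ decreasing from $\infty$ to $\nu_0$, where $\cK'_\infty=\cK'$; then (\ref{seg}); then (\ref{last}). All these generators lie within distance $\eta/2$ of $\cK$, and the final one lies within distance $\delta'/2$. They leave $\fT(\cH_m)$ invariant, and their restrictions form a continuous path $\cM_u$ starting at the restriction of $\cK(H)$. Apply Lemma \ref{l4} with tolerance $\delta'/4$. By (\ref{tail}), each $\cK(H(u))$ is at distance less than $\delta'/2$ from the corresponding member of the three families. After a change of parameter, $H(u)$ is the required path.

The assumption $d(\cK(H),\cK)<\delta$ was used only to obtain the bound by $\eta$, which is automatic if $\eta>2$. $\square$

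\section{The singular Hamiltonian}\label{s4}

\subsection{A rank one perturbation}

Consider, roughly, the perturbation $\kb{b+\kappa e_n}{b+\kappa e_n}$ of a local Hamiltonian, where $1\ll\kappa\ll\lambda_n$. The Hamiltonian by itself hardly notices it. In the presence of the dissipator, however, the level $e_n$ is so strongly damped that the perturbation acts as $\kb bb$. The next lemma makes this precise and also controls all the intermediate regularizations.

\begin{lemma}\label{l5}
Let $H\ge0$ be $m$-local, let $b\in\cH_m$ with $0<\|b\|\le1$, let $\mathfrak B$ be a finite set of Hermitian operators in $\cH_m$, and let $\eta>0$. For every sufficiently small $\delta>0$ there are $n>m$, $\kappa\ge1/\eta$, and a unitary $U$ equal to $I$ on $\cH_n^\perp$, with $\|U-I\|\le\eta$, such that the $n$-local positive Hamiltonian
\begin{equation*}
H'=U\big(H+(\kappa^2-n)\kb{e_n}{e_n}\big)U^*
\end{equation*}
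has the following properties:
\begin{itemize}
\item[(i)] $d\big(\cK(H'+B),\cK(H+\kb bb+B)\big)\le\eta$ for $B\in\mathfrak B$;
\item[(ii)] $d(\cK_r(H'),\cK_r(H))\le\eta$ for $r\in\Sigma_\eps$, $\eps\ge\delta$;
\item[(iii)] $d(\cK_r(H'),\cK(H))\le7\|b\|$ for $r\in\Sigma_\eps$, $\eps\le\delta$.
\end{itemize}
\end{lemma}

\textit{Proof.} Increase $m$ so that $2/m\le\min\{\eta,\|b\|\}$. By (\ref{tail}) it is then enough to prove (i) and (iii) with $d_m$ in place of $d$. For $n>m$ and $\kappa>1$ write
\begin{equation*}
e=e_n,\qquad\hat b=b/\|b\|,\qquad s=\|b\|/\kappa,\qquad c=\sqrt{1-s^2},\qquad w=ce+s\hat b .
\end{equation*}
Let $U$ be the rotation $e\mapsto w$, $\hat b\mapsto c\hat b-se$, equal to the identity on the orthogonal complement of $e$ and $\hat b$. Then $\|U-I\|\le2/\kappa$. The subspace $\mathcal E=\cH_m\oplus\mathbb Ce$ reduces $H'$. With $G=HP_m$, we have on this subspace
\begin{equation}\label{Hp}
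H'=UGU^*+\kappa^2\kb ww,\qquad UGU^*w=0 .
\end{equation}
The matrix of this operator does not depend on $n$. We shall prove three assertions:
\begin{itemize}
\item[(a)] (iii) holds for all $n>m$, provided $\kappa$ is large and $\delta$ is small;
\item[(b)] for fixed $\delta$, (ii) holds provided $\kappa$ and $n$ are large;
\item[(c)] for any fixed large $\kappa$, (i) holds provided $\lambda_n$ is large.
\end{itemize}
Choosing $\delta$, $\kappa$, $n$ in this order then proves the lemma.

(a) The space $\mathcal E\oplus\mathbb Cg_n$ reduces both $H'$ and $L$, so we work in this space. Let $Q$ be the projection onto $\mathcal E$, and $\pi[\sigma]=Q\sigma Q$. For $r=(f_1,f_2,\tau)$ put $\gamma=f_2(\lambda_n^2)$ and $E=f_1(\kappa^2)\le\kappa^2$. Define bounded maps of $\fT(\mathcal E)$ by
\begin{align*}
\cD^0&=\cG(0,L_rP_m),&\cD^1[\sigma]&=-\tfrac\gamma2\{\kb ee,\sigma\},\\
\cA^0&=\cG(Uf_1(G)U^*,0),&\cA^1&=\cG(E\kb ww,0).
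\end{align*}
Since $QL_r=L_rP_m$, we have $\pi\cD_{L_r}=(\cD^0+\cD^1)\pi$. By (\ref{Hp}), $\pi\cA_{f_1(H')}=(\cA^0+\cA^1)\pi$. In each of the two sums the terms commute. It follows that $\pi\cK_r(H')=\tilde\cK\pi$, where $\tilde\cK$ generates a contraction semigroup on $\fT(\mathcal E)$ and is given as follows. If $\tau>0$, put
\begin{equation*}
C=\exp\big(-\tfrac{\tau\gamma}2\kb ee\big)\exp\big(-i\tau E\kb ww\big),\qquad Z=\tau^{-1}(C-I).
\end{equation*}
Then
\begin{equation*}
\tilde\cK[\sigma]=\tau^{-1}\Big(e^{\tau\cD^0}\big[C\,e^{\tau\cA^0}[\sigma]\,C^*\big]-\sigma\Big).
\end{equation*}
If $\tau=0$, put $C=I$ and $Z=-\frac\gamma2\kb ee-iE\kb ww$. Then $\tilde\cK[\sigma]=(\cD^0+\cA^0)[\sigma]+Z\sigma+\sigma Z^*$. In the formulas below, difference quotients in $\tau$ are replaced by their limits when $\tau=0$.

We look for a vector close to $\hat b$ on which $Z$ is small. Put
\begin{equation*}
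\alpha=\tau^{-1}(1-e^{-i\tau E}),\qquad\beta=\tau^{-1}(e^{\tau\gamma/2}-1).
\end{equation*}
Then $\mathrm{Re}\,\alpha\ge0$, $|\alpha|\le\kappa^2$ and $\beta\ge0$. For $z\in\mathbb C$ and $y=s+cz$, a direct computation gives
\begin{equation*}
Z(\hat b+ze)=-\alpha sy\,\hat b-\frac{\beta z+\alpha cy}{1+\tau\beta}\,e .
\end{equation*}
If $\alpha=\beta=0$, take $z=0$. Otherwise take $z=-\alpha cs/(\beta+\alpha c^2)$. Then the coefficient of $e$ vanishes and $y=s\beta/(\beta+\alpha c^2)$. Since $|\beta+\alpha c^2|\ge\max\{\beta,|\alpha|c^2\}$, in both cases
\begin{equation*}
|z|\le s/c,\qquad\|Z(\hat b+ze)\|\le\kappa^2s^2=\|b\|^2 .
\end{equation*}
The operator $Z$ vanishes on the vectors of $\cH_m$ orthogonal to $b$. Hence $V=P_m+z\kb e{\hat b}$ satisfies
\begin{equation}\label{ZV}
\|ZV\|\le\|b\|^2,\qquad\|V-P_m\|\le s/c,\qquad\|V\|\le1/c .
\end{equation}

Let $\rho$ be a density operator in $\cH_m$. Put $\omega=\cR(\cK(H))[\rho]$, which is again a density operator in $\cH_m$, and put $\sigma=V\omega V^*$, $\omega'=e^{-\tau\cA^0}[\sigma]$. Then
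\begin{equation*}
\tilde\cK[\omega']=e^{\tau\cD^0}\big[Z\sigma C^*+\sigma Z^*\big]+\tau^{-1}\big(e^{\tau\cD^0}-e^{-\tau\cA^0}\big)[\sigma].
\end{equation*}
By (\ref{ZV}), the first term has trace norm at most $2\|b\|^2/c$. As $\kappa\to\infty$ and $\eps\to0$, we have $\cD^0\to\cG(0,LP_m)$ and $\cA^0\to\cG(G,0)$. So the second term tends to $\cK(H)[\omega]$, and $\omega'$ tends to $\omega$. These limits are uniform in $\rho$, $n$ and $r\in\Sigma_\eps$.

Denote $\chi=\cR(\cK_r(H'))[\rho]$, so that $Q\chi Q=(\Id-\tilde\cK)^{-1}[\rho]$. Applying (\ref{res}) to $\tilde\cK$ and $\omega'$, we obtain
\begin{equation*}
\|Q\chi Q-\omega\|_1\le3\|b\|^2
\end{equation*}
for all large $\kappa$ and small $\eps$. Both $\chi$ and $\omega$ are density operators, so $\Tr(I-Q)\chi\le3\|b\|^2$. Hence
\begin{equation*}
\|\chi-Q\chi Q\|_1\le2\big(\Tr(I-Q)\chi\big)^{1/2}\le2\sqrt3\,\|b\|,
\end{equation*}
and $\|\chi-\omega\|_1\le7\|b\|$.

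(b) The resolvents at the point $-1$ of $H$ and of $H+(\kappa^2-n)\kb{e_n}{e_n}$ differ by a multiple of $\kb{e_n}{e_n}$ of norm at most $1$. Moreover $\|U-I\|\le2/\kappa$. So $H'\to H$ in the strong resolvent sense when $\kappa$ and $n$ tend to infinity independently, and Lemma \ref{l2} applies.

(c) By (\ref{Hp}), $P_mH'P_m=G+\kb bb+O(1/\kappa)$. So for large $\kappa$ the generator $\cM=\cG(P_mH'P_m+B,LP_m)$ on $\fT(\cH_m)$ satisfies $d_m(\cM,\cK(H+\kb bb+B))\le\eta/2$. Fix such a $\kappa$ and put $v=P_mH'e$. For $\omega\in\fT(\cH_m)$,
\begin{equation*}
\cK(H'+B)[\omega]-\cM[\omega]=-i\big(\kb ev\,\omega-\omega\,\kb ve\big).
\end{equation*}
On the other hand, uniformly in unit vectors $\psi\in\cH_m$,
\begin{equation*}
\big(\Id-\cK(H'+B)\big)[\kb e\psi]=\tfrac12\lambda_n^2\kb e\psi+O(1+\lambda_n).
\end{equation*}
Thus $\cR(\cK(H'+B))$ maps $\kb e\psi$, and likewise its adjoint, to an operator of trace norm $O(1/\lambda_n)$. The identity in (\ref{res}) gives $d_m(\cK(H'+B),\cM)=O(1/\lambda_n)$. $\square$

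\subsection{Construction of the Hamiltonian}

\textit{Proof of Theorem \ref{t1}.} A generalized sum is a strong limit, uniform on bounded time intervals, of the conservative dynamical semigroups $S_t^r$ with $\tau=0$. It is therefore a conservative dynamical semigroup.

Conversely, let $\cK$ be a generator. Put $\eta_0=\delta_0=3$. For $k\ge1$ put $\eta_k=2^{-k}$, and let $\delta_k\le\eta_k$ correspond to $\eta_k$ by Proposition \ref{p3}. Starting from $H_0=N$, we construct positive local Hamiltonians $H_1,H_2,\dots$, each obtained from the preceding one by Lemma \ref{l5}. The construction proceeds in stages $k=0,1,\dots$, each consisting of finitely many steps.

Suppose that stage $k$ begins with a Hamiltonian $H_q$ such that $d(\cK(H_q),\cK)<\delta_k$. Proposition \ref{p3} gives a path $H(u)$ of $n$-local Hamiltonians with $H(0)=H_q$. By compactness there is $a>0$ such that
\begin{equation*}
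d(\cK(H(u)),\cK)\le\eta_k-3a,\qquad d(\cK(H(1)),\cK)\le\delta_{k+1}-3a .
\end{equation*}
Increase $n$ so that $2/n\le a$. Adding a multiple of $P_n$ to an $n$-local Hamiltonian does not change the dynamics on $\fT(\cH_n)$, so it moves the generator by a distance at most $a$.

Choose $\zeta>0$ with $4\zeta\le a$ and $7\sqrt{2\zeta}\le\eta_k$, and choose a partition $0=u_0<u_1<\dots$ of $[0,1]$ with $\|H(u_l)-H(u_{l-1})\|<\zeta$. Each operator $H(u_l)-H(u_{l-1})+\zeta P_n$ is positive definite in $\cH_n$ and has norm less than $2\zeta$. By the spectral theorem it is a sum of operators $\kb bb$ with $0<\|b\|^2<2\zeta$. List all these vectors, in order of increasing $l$, as $b_{q+1},\dots,b_{q+p}$, and put
\begin{equation*}
A_0=0,\qquad A_i=\sum_{j=q+1}^{q+i}\kb{b_j}{b_j},\qquad1\le i\le p .
\end{equation*}
Each $H_q+A_i$ differs in norm by at most $2\zeta$ from some $H(u_l)+l\zeta P_n$. Also, $H_q+A_p$ differs from $H(1)$ by a multiple of $P_n$. By (\ref{lip}),
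\begin{equation}\label{st}
d(\cK(H_q+A_i),\cK)\le\eta_k-a,\qquad d(\cK(H_q+A_p),\cK)\le\delta_{k+1}-a .
\end{equation}

For $i=1,\dots,p$ and $j=q+i$, define $H_j$ by applying Lemma \ref{l5} to $H_{j-1}$, with
\begin{equation*}
b=b_j,\qquad\mathfrak B=\{A_l-A_i:\ i\le l\le p\},\qquad\eta=\min\{2^{-j},\,a/(2p)\}.
\end{equation*}
Denote the resulting $\delta,n,\kappa,U$ by $\eps_j,n_j,\kappa_j,U_j$. We arrange that $\eps_j\le\eps_{j-1}/2$ and $n_j>n_{j-1}$, where $\eps_0=1$ and $n_0=0$. By property (i),
\begin{equation*}
d\big(\cK(H_{q+i}+A_l-A_i),\,\cK(H_{q+i-1}+A_l-A_{i-1})\big)\le a/(2p),\qquad1\le i\le l\le p .
\end{equation*}
Summing over $i\le l$ gives $d(\cK(H_{q+l}),\cK(H_q+A_l))\le a/2$. Together with (\ref{st}), this yields $d(\cK(H_{q+l}),\cK)<\eta_k$ for all $l\le p$, and $d(\cK(H_{q+p}),\cK)<\delta_{k+1}$. So stage $k+1$ can begin with $H_{q+p}$.

Since $7\|b_j\|\le\eta_k$ during stage $k$, the whole sequence satisfies
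\begin{equation}\label{lim}
d(\cK(H_j),\cK)\to0,\qquad\|b_j\|\to0,\qquad\eps_j\downarrow0 .
\end{equation}

Let $N_j$ be the diagonal operator obtained from $N$ by replacing the eigenvalue on $e_{n_i}$ by $\kappa_i^2$ for all $i\le j$, and let $N_\infty$ be obtained by making all these replacements. Put $W_j=U_j\cdots U_1$. Since $W_{j-1}e_{n_j}=e_{n_j}$, induction gives $H_j=W_jN_jW_j^*$. As $\|U_j-I\|\le2^{-j}$, the operators $W_j$ converge in norm to a unitary $W$. Therefore $H_j$ converges in the strong resolvent sense to
\begin{equation*}
H=WN_\infty W^*\ge0 .
\end{equation*}
Since $\kappa_j\ge2^j$, we have $\Tr e^{-\beta H}<\infty$ for all $\beta>0$.

Finally, let $r\in\Sigma_\eps$ with $\eps_{j+1}\le\eps\le\eps_j$, $j\ge1$. For every $i>j$ we have $\eps\ge\eps_i$, so $d(\cK_r(H_i),\cK_r(H_{i-1}))\le2^{-i}$ by property (ii). Summing over $i$ and using Lemma \ref{l2}, we get $d(\cK_r(H),\cK_r(H_j))\le2^{-j}$. By property (iii), $d(\cK_r(H_j),\cK(H_{j-1}))\le7\|b_j\|$. Thus
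\begin{equation*}
d(\cK_r(H),\cK)\le2^{-j}+7\|b_j\|+d(\cK(H_{j-1}),\cK).
\end{equation*}
By (\ref{lim}), this proves (\ref{goal}). $\square$

\section{Standard sums and nonuniversal jump operators}\label{s5}

In this section $L$ is an arbitrary closed densely defined operator. We first check that a generalized sum is given by the Lindblad expression on the natural domain of the latter.

\begin{proposition}\label{p6}
Let $H\ge0$ and $D=\dom H\cap\dom L^*L$. Let $\cK_0$ be the operator (\ref{G}) on the linear span of $\kb\psi\varphi$, $\psi,\varphi\in D$. If the generalized sum for $(H,L)$ exists, then its generator extends $\cK_0$. If the closure of $\cK_0$ generates a dynamical semigroup, then this semigroup is the generalized sum.
\end{proposition}

\textit{Proof.} Since $f_j(x)\le x$, dominated convergence shows that $f_1(H)\psi\to H\psi$, $L_r\psi\to L\psi$ and $L_r^*L_r\psi\to L^*L\psi$ for $\psi\in\dom H$ and $\psi\in\dom L^*L$, respectively, as $\eps\to0$. Hence $\cA_{f_1(H)}\to\cA_H$ and $\cD_{L_r}\to\cD_L$ on the spans of the corresponding rank one operators. These spans are dense, so $\exp(t\cA_{f_1(H)})$ and $\exp(t\cD_{L_r})$ tend strongly to $\Id$, uniformly in $0\le t\le\eps$. Writing the difference quotients as integrals, as in Lemma \ref{l2}, we obtain $\cK_r(H)[\omega]\to\cK_0[\omega]$ for $\omega\in\dom\cK_0$. Both assertions now follow from (\ref{res}) and \cite[Ch.~1, Theorems 6.1 and 6.5]{ek}. $\square$

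\medskip
The second assertion applies when $iH+\frac12L^*L$ is essentially $m$-accretive on $D$ and the corresponding standard semigroup is conservative, because the rank one operators then span a core \cite{dav1,fag}. For the nonstandard semigroups in Theorem \ref{t1}, on the contrary, the domain $D$ cannot determine the dynamics.

Next we show that the choice of $L$ in Theorem \ref{t1} matters.

\begin{proposition}\label{p7}
Let $\dom L\subseteq\dom L^*$, and let $\psi_0\in\dom L^*$ be a unit vector. For sufficiently large $\Gamma$, the semigroup with generator $\cK[\omega]=\Gamma(\kb{\psi_0}{\psi_0}\Tr\omega-\omega)$ is not the generalized sum for $(H,L)$ with any $H\ge0$.
\end{proposition}

This excludes bounded and normal jump operators, as well as the annihilation operator and its powers. In particular, the assumption $\sup\lambda_n=\infty$ in (\ref{L}) is necessary.

\medskip
\textit{Proof.} By the closed graph theorem, $LL^*\le C(I+L^*L)$ in the sense of forms, for some $C\ge1$. Take $r=(f,f,0)\in\Sigma_\eps$ with $f(x)=x/(1+\eps x)$. This function is operator monotone and satisfies $f(C(1+x))\le C(1+f(x))$. Since $L_rL_r^*=f(LL^*)$, we obtain
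\begin{equation*}
L_rL_r^*\le C(I+L_r^*L_r),\qquad\|L_r^*\psi_0\|\le c_0:=\|L^*\psi_0\| .
\end{equation*}
Let $\Gamma>C(5+4c_0^2)$, and suppose that $e^{t\cK}$ is the generalized sum for $(H,L)$. Take a unit vector $\psi_1\perp\psi_0$. As $\eps\to0$,
\begin{equation*}
\sigma:=\cR(\cK_r(H))[\kb{\psi_1}{\psi_1}]\to\frac{\Gamma\kb{\psi_0}{\psi_0}+\kb{\psi_1}{\psi_1}}{1+\Gamma}.
\end{equation*}
Let $p$ be the largest eigenvalue of $\sigma$, and $\psi$ a corresponding unit eigenvector. Then $p\to\Gamma/(1+\Gamma)$ and $|\langle\psi_0|\psi\rangle|\to1$. Therefore
\begin{equation}\label{gain}
\langle\psi|\cK_r(H)[\sigma]|\psi\rangle=p-|\langle\psi_1|\psi\rangle|^2\to\frac\Gamma{1+\Gamma}.
\end{equation}

Put $a=\langle\psi|L_r\psi\rangle$, $v=\|(L_r-a)\psi\|$ and $\xi=(L_r^*-\bar a)\psi$, so that $\xi\perp\psi$. The Hamiltonian does not contribute to the left-hand side of (\ref{gain}), which equals
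\begin{equation*}
\langle\xi|\sigma|\xi\rangle-pv^2\le(1-p)\|L_r^*\psi\|^2-pv^2\le(1-p)C(1+|a|^2+v^2)-pv^2 .
\end{equation*}
Moreover $|a|\,|\langle\psi_0|\psi\rangle|\le c_0+v$, so $|a|^2\le4c_0^2+4v^2$ for small $\eps$. Since $\Gamma>5C$, we also have $5C(1-p)<p$ for small $\eps$. Hence the left-hand side of (\ref{gain}) is at most $(1-p)C(1+4c_0^2)$. Passing to the limit gives $\Gamma\le C(1+4c_0^2)$, a contradiction. $\square$

\medskip
\textbf{Remark.} Theorem \ref{t1} also describes a nonconservative dynamical semigroup $S_t=e^{t\cK}$, after the space is doubled. Let $\cK'$ be the generator of $S_t\otimes\Id$ on $\fT(\cH\otimes\mathbb C^2)=\fT(\cH\oplus\cH)$, and let $\Omega$ be a density operator supported by the second summand. By \cite{hol1} (see also \cite{hol3,shw}), the rank one perturbation $\omega\mapsto\cK'[\omega]-\Omega\,\Tr\cK'[\omega]$ generates a conservative dynamical semigroup and has the same domain as $\cK'$. The upper left block of a solution of the perturbed equation satisfies $\dot\omega_{11}=\cK[\omega_{11}]$. Thus every dynamical semigroup on $\fT(\cH)$ is the compression to the first summand of a generalized sum for $(H,L)$, where $L$ is a fixed operator of the form (\ref{L}) in $\cH\oplus\cH$.

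\end{document}
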